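\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hub}{\operatorname{Hub}}
\newcommand{\poly}{\operatorname{poly}}

\title{Tight Bounds for Nearest Neighbor in Ultra High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ultra-high dimensional nearest neighbor search, $n$ points in $\R^d$ with $d\gg n$ are preprocessed so that a query can be answered after reading only a few of its coordinates. Herold, Nanongkai, Spoerhase, Varma and Wu (SoCG 2025) gave $(1+\eps)$-approximate data structures for this problem. Their space is near-linear in $n$ for $\ell_1$ and $\ell_2$, and quadratic for the other $\ell_p$ norms. Their upper and lower bounds differ by polynomial factors in $1/\eps$ and in the inverse failure probability $1/\delta$.

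We prove matching bounds for every fixed $1\le p<\infty$ and all sufficiently large $d$.
\begin{itemize}
\item The number of query coordinates that must be read is
\[\Theta\big(n\eps^{-p}\log(1/\delta)+\eps^{-2}\log(n/\delta)\big).\]
\item $O(n\eps^{-\max\{p,2\}}\log(n/\delta))$ words of space suffice, and that many bits are necessary.
\end{itemize}
For $p=1$ and for all $p\ge2$, a single data structure attains both bounds. For $1<p<2$, the structure that reads the optimal number of coordinates uses an extra factor $\log^{O(1)}(1/\eps)$ of space.
\end{abstract}

\section{Introduction}

\paragraph{Nearest Neighbor in Ultra-High Dimensions.}
Let $C$ be a set of $n$ points in $\R^d$. Given a query $q$, a $(1+\eps)$-approximate nearest neighbor data structure returns a point of $C$ whose distance to $q$ is at most $1+\eps$ times the smallest possible. Most such structures begin by reading all of $q$. Herold et al.~\cite{HNSVW} asked what can be done when $d\gg n$, so that it is too expensive to read a query or to store an input point in full. In their model the preprocessing sees all of $C$. The query algorithm sees only what was stored, and it may \emph{probe} individual coordinates of $q$. For each fixed $q$, the answer must be correct with probability $1-\delta$. The main resources are the space and the number of probes.

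\paragraph{Related Work and Existing Results.}
The best previous data structures for finite $p$ are, to our knowledge, those of~\cite{HNSVW}.
\begin{itemize}
\item For $\ell_1$: space $O(n\log^2(n/\delta)\log d/(\eps^5\delta^4))$ and $O(n\log(n/\delta)/(\eps^3\delta^2))$ probes.
\item For $\ell_2$: space $O(n\log^2(n/\delta)\log d/(\eps^6\delta^4))$ and $O(n\log(n/\delta)/(\eps^4\delta^2))$ probes. (We quote their theorem; their introduction has $\eps^3$ in the probe bound.)
\item For $\ell_p$: $O(n\log(n/\delta)(\log\log n)^p/\eps^{p+2})$ probes, and space larger than this by a factor $n\log d$.
\end{itemize}
The factor $\log d$ pays for storing a coordinate index, which we count as one word. The same paper gives $\Omega(n)$ lower bounds for both resources. White and Zhang~\cite{WZ} recently treated $\ell_\infty$, where any approximation factor below $3$ requires query time $\Omega(d)$. So the $(1+\eps)$ question concerns exactly the finite values of $p$.

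Three other lines of work bear on the problem. {\bf (i)} \emph{Active regression} can be applied to the span of $C$. For $\ell_2$ and constant $\delta$, leverage score sampling gives $O(n\eps^{-2}\log n)$ probes (see~\cite{GKMMZ}), and the method of Chen and Price~\cite{CP} gives $O(n\eps^{-2})$. Used directly, both store every point on every sampled coordinate, which takes quadratic space. For $p>2$ the sample size in active regression grows like $n^{p/2}$~\cite{MMWY}. {\bf (ii)} On binary vectors the problem is \emph{agnostic active learning} of a finite class. There Hanneke~\cite{Han} showed that the leading $\eps^{-2}$ term needs no disagreement-coefficient factor, using a learner that may output a predictor outside the class. We must return a point of $C$, and our coordinates are unbounded reals. {\bf (iii)} Indyk and Wagner~\cite{IW} studied \emph{space} when the whole query may be read. For $\ell_2$ and $\delta=1/\poly(n)$ they proved a lower bound of $\Omega(n\eps^{-2}\log n)$ bits and nearly matched it.

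\paragraph{Our Results.}
Throughout, $p\in[1,\infty)$ is fixed, hidden constants may depend on $p$, and
\[P=\max\{p,2\}.\]
Both data structures below are built in expected polynomial time, for any $0<\eps,\delta\le1/4$. Each answers any fixed query with a $(1+\eps)$-approximate nearest neighbor in $\ell_p$ with probability $1-\delta$.

\begin{theorem}\label{thm:main}
For every $1\le p<\infty$ there is a data structure of $O(n\eps^{-P}\log(n/\delta))$ words whose number of probes and expected query time are $O(n\eps^{-P}\log(1/\delta))$.
\end{theorem}

This improves both bounds of~\cite{HNSVW} for every fixed $p$. In particular, the space drops from quadratic to near-linear for all $p\notin\{1,2\}$. When $p<2$, the probes can be reduced further.

\begin{theorem}\label{thm:small}
For every $1\le p<2$ there is a data structure that makes
\[O\big(n\eps^{-p}\log(1/\delta)+\eps^{-2}\log(n/\delta)\big)\]
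probes and has $O(\chi\, n\eps^{-2}\log(n/\delta))$ words. Here $\chi=1$ for $p=1$ and $\chi=\log^{O(1)}(1/\eps)$ for $1<p<2$. Its expected query time is $n\cdot\poly(1/\eps,\log(1/\delta))$.
\end{theorem}

\begin{theorem}\label{thm:lb}
For every $1\le p<\infty$ there are constants $\eps_0,c_0>0$ such that the following holds for $n\ge2$, $\eps\le\eps_0$, $\delta\le1/8$ and $d\ge(n/(\eps\delta))^{c_0}$. In the worst case, a $(1+\eps)$-approximate data structure with failure probability $\delta$
\begin{enumerate}
\item[(i)] makes $\Omega(n\eps^{-p}\log(1/\delta)+\eps^{-2}\log(n/\delta))$ probes, whatever its size;
\item[(ii)] makes $\Omega(n\eps^{-P}\log(1/\delta))$ probes if it chooses them non-adaptively;
\item[(iii)] stores $\Omega(n\eps^{-P}\log(n/\delta))$ bits, even if it may read all of $q$.
\end{enumerate}
\end{theorem}

For $p\ge2$ the first term in (i) dominates. So Theorems~\ref{thm:main} and~\ref{thm:small} match (i) for every $p$, and (ii) shows that Theorem~\ref{thm:small} needs adaptivity. Theorem~\ref{thm:main} also has a non-adaptive variant with $O(n\eps^{-P}\log(n/\delta))$ probes (Remark~\ref{rem}).

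\paragraph{Perspective: What Remains.}
Our space bounds differ by the word size, since the upper bound counts words and the lower bound counts bits. For $1<p<2$ we do not know whether the factor $\chi$ is needed to reach the optimal number of probes. Theorem~\ref{thm:small} optimizes probes and not running time. We have not optimized the dependence of the constants on $p$.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the ideas and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:all} and~\ref{sec:small} prove Theorems~\ref{thm:main} and~\ref{thm:small}. Appendix~\ref{app:missing} has three proofs deferred from Section~\ref{sec:small}, and Appendix~\ref{app:lb} proves Theorem~\ref{thm:lb}.

\section{Technical Overview}\label{sec:overview}

\paragraph{Warmup: Differences Add Along Paths.}
Write $F(c)=\|q-c\|_p^p$. To compare $u$ and $v$, Herold et al.\ sample coordinates with probability proportional to $|u^{(b)}-v^{(b)}|^p$ and truncate large entries of the query. Doing this for all pairs takes quadratic space. We use the same sampling to estimate the \emph{number} $F(u)-F(v)$. Such differences add up along a path, so it suffices to store samples for the edges of a sparse graph on $C$.

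\paragraph{Towards Linear Space via a Hierarchy.}
A path from $u$ to $v$ may stray far from $q$, and its edges must then be estimated more accurately. We choose a graph in which only a few edges are ever used in this way. It is a hierarchy of density nets~\cite{CDG}, with paths routed as in the emulators of Thorup and Zwick~\cite{TZ}. An edge of level $j$ needs $\Gamma^j$ times the usual number of samples, for a constant $\Gamma$, but there are only $O(n/D^j)$ such edges. We are free to choose the constant $D$ much larger than $\Gamma$, so the total cost is linear.

To avoid a factor $\log n$ in the probes, we first thin out the candidates by a knockout tournament with increasing accuracy, as in~\cite{FOPS}. We finish with the quick-select rule for imprecise comparisons of~\cite{AFJOS}.

\paragraph{Sharing Probes when $p<2$.}
A single comparison can need $\eps^{-2}$ probes, so Theorem~\ref{thm:small} requires the candidates to share them. Let $o$ be a constant-factor approximate nearest neighbor. We write $F(c)-F(o)$ as a known quantity plus the integral of an unknown function $Y$ over a known set $I_c$. The function $Y$ is the same for all candidates, and for $p<2$ it has bounded $L_2$ norm. As a result, some mixture of the sets $I_c$ is a good sampling distribution for all candidates at once. This is the optimality condition of a log-optimal portfolio~\cite[Chapter~16]{CT}. We learn the mixture from a small pilot sample. A logarithmic barrier makes the learned mixture stable, so a leave-one-out argument in the style of~\cite{BE} bounds the variance without logarithmic loss. Median elimination~\cite{EMM} then selects a good candidate.

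\paragraph{Lower Bounds.}
A query can hide its decisive information in an $\eps^p$ fraction of the coordinates of any one of the $n$ points. This forces $n\eps^{-p}$ probes. For the space bound, we show that a nearest neighbor structure can serve as a dictionary with $\eps^{-P}$ keys per point.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $\ell_p$ norm, $x^{(b)}$ for the $b$-th coordinate of $x$, and $F(c)=\|q-c\|^p$. It suffices to return a point $c$ with $F(c)\le(1+\eps)\min_CF$. We assume that the input points are distinct. Logarithms are to base $2$. A word holds an index or a real number. Arithmetic, real powers and random draws take unit time. All probe bounds hold in the worst case.

We use three standard facts.
\begin{itemize}
\item \emph{Median trick.} If an estimate lies in an interval with probability at least $3/4$, then the median of $O(\log(1/\beta))$ independent copies lies in it with probability $1-\beta$.
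\item If $\Pi$ is a Poisson process with intensity $\nu$, then $\sum_{\omega\in\Pi}f(\omega)$ has mean $\int f\nu$ and variance $\int f^2\nu$.
\item \emph{Bretagnolle--Huber inequality}~\cite[Chapter~2]{Tsy}. If two distributions have Kullback--Leibler divergence $K$, then the two error probabilities of any test between them sum to at least $e^{-K}/2$.
\end{itemize}

\section{Near-linear Space Data Structure for All $\ell_p$ Metrics}\label{sec:all}

Theorem~\ref{thm:main} is the case $S=C$ of the following statement. The general case is needed in Section~\ref{sec:small}.

\begin{theorem}\label{thm:subset}
There is a data structure of $O(n\eps^{-P}\log(n/\delta))$ words with the following guarantee for every fixed query $q$ and nonempty $S\subseteq C$. It makes $O(\sqrt{n|S|}\,\eps^{-P}\log(1/\delta))$ probes and takes expected time $O(n\eps^{-P}\log(1/\delta))$. With probability $1-\delta$ it returns $c\in S$ with $F(c)\le(1+\eps)\min_SF$.
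\end{theorem}

The structure consists of random tables $\cT(\eta,\beta)$, constructed in Lemma~\ref{lem:table}. Given $q$, such a table declares a winner for every pair of points, with accuracy $\eta$ and failure probability $\beta$.

\medskip\noindent\textbf{Algorithm 1.}

\noindent\emph{Preprocessing.} Let $T=\lceil2\log(\log(n/\delta)/\log(1/\delta))\rceil$. Store independent tables
\[\cT_t=\cT\big(\eps/(16t^2),\,\delta/(4t^2)\big)\quad(1\le t\le T),\qquad \cT_*=\cT(\eps/16,\,\delta/n^2).\]

\noindent\emph{Query.} Let $S_0=S$. Whenever only one candidate is left, return it.
\begin{enumerate}
\item For $t=1,\dots,T$, list $S_{t-1}$ in the order fixed in Section~\ref{sec:hier} and pair up consecutive points. Let $S_t$ consist of the winners under $\cT_t$ and the unpaired point, if there is one.
\item Starting from $S_T$, repeatedly pick a uniformly random candidate $z$. If no candidate beats $z$ under $\cT_*$, return $z$. Otherwise keep only the candidates that beat $z$.
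\end{enumerate}

\subsection{Estimating the Difference Along One Edge}

\begin{lemma}\label{lem:edge}
Let $u\ne v$ and $\xi,\beta\in(0,1/2]$. Using $O(\xi^{-P}\log(1/\beta))$ words, non-adaptive probes and time, one can estimate $F(u)-F(v)$ to within $\xi\max\{F(u),F(v)\}$ with probability $1-\beta$.
\end{lemma}

\begin{proof}
Let $x=u-v$ and $R=\max\{\|q-u\|,\|q-v\|\}$. Put
\[g_b=|q^{(b)}-u^{(b)}|^p-|q^{(b)}-v^{(b)}|^p,\qquad s_b=\max\{|q^{(b)}-u^{(b)}|,|q^{(b)}-v^{(b)}|\}.\]
Then $|x^{(b)}|\le2s_b$, $\|x\|\le2R$ and $\sum_bs_b^p\le2R^p$. The mean value theorem gives $|g_b|\le p|x^{(b)}|s_b^{p-1}$.

Store $\|x\|^p$. Draw $b$ with probability $|x^{(b)}|^p/\|x\|^p$ and store $b,u^{(b)},v^{(b)}$. Let $\tau=\xi/(4p)$. At query time set $X=g_b\|x\|^p/|x^{(b)}|^p$ if $|x^{(b)}|\ge\tau s_b$, and $X=0$ otherwise. The bias of $X$ is at most
\[\sum_{b:\,|x^{(b)}|<\tau s_b}|g_b|\le2p\tau R^p=\xi R^p/2.\]
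For the other coordinates with $x^{(b)}\ne0$ we have $\tau\le|x^{(b)}|/s_b\le2$, and so
\[\frac{g_b^2}{|x^{(b)}|^p}\le p^2s_b^p\Big(\frac{|x^{(b)}|}{s_b}\Big)^{2-p}\le2p^2\tau^{2-P}s_b^p.\]
Hence $\E X^2=O(\xi^{2-P}R^{2p})$. By Chebyshev's inequality, the mean of $O(\xi^{-P})$ copies is within $\xi R^p/2$ of $\E X$ with probability $3/4$. Now apply the median trick.
\end{proof}

\subsection{The Hierarchy}\label{sec:hier}

Let $\Gamma=2(2\cdot5^p)^P$ and $D=\lceil4\Gamma^2\rceil$. We build sets $C=C_0\supseteq C_1\supseteq\cdots$ as follows.

Suppose $|C_j|>D$. For $v\in C_j$, let $K_j(v)$ consist of the $D$ points of $C_j$ nearest to $v$, including $v$. Let $\rad_j(v)$ be the largest distance from $v$ to one of them. Scan $C_j$ in order of non-decreasing $\rad_j$. If $K_j(v)$ meets $K_j(w)$ for some $w$ already placed in $C_{j+1}$, make one such $w$ the \emph{parent} of $v$. Otherwise place $v$ in $C_{j+1}$ and make it its own parent. The sets $K_j(w)$ with $w\in C_{j+1}$ are disjoint, so $|C_j|\le n/D^j$ for all $j$. Also, $v$ is within $\rad_j(v)+\rad_j(w)\le2\rad_j(v)$ of its parent $w$. We stop at the first level with $|C_j|\le D$, and there we put $K_j(v)=C_j$.

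The \emph{edges of level $j$} go from each $v\in C_j$ to the other points of $K_j(v)$ and to its parent, if that differs from $v$. At most $D+1$ edges of level $j$ leave each point. For $u\in C$, let $u_0=u$ and let $u_{j+1}$ be the parent of $u_j\in C_j$. We order $C$ so that, for every $j$, the points with the same ancestor $u_j$ are consecutive.

For $u,v\in C$, let $J$ be the first level at which $v_J\in K_J(u_J)$ or $u_J\in K_J(v_J)$. The \emph{route} from $u$ to $v$ is $u_0,u_1,\dots,u_J,v_J,\dots,v_1,v_0$, with trivial steps omitted. It uses at most two edges of each level, and each of them leaves an ancestor of $u$ or $v$.

\begin{lemma}\label{lem:route}
A level-$j$ edge on the route from $u$ to $v$ has length at most $2\cdot5^j\|u-v\|$. Its endpoints are within $2\cdot5^{j+1}\max\{\|q-u\|,\|q-v\|\}$ of $q$.
\end{lemma}

\begin{proof}
For $j<J$, neither of $u_j,v_j$ lies in the other's set $K_j$, so both radii are at most $\|u_j-v_j\|$. Thus both parent steps have length at most $2\|u_j-v_j\|$, and $\|u_{j+1}-v_{j+1}\|\le5\|u_j-v_j\|$. By induction $\|u_j-v_j\|\le5^j\|u-v\|$ for $j\le J$, which gives the first claim. Summing the steps shows that $\|u_j-u\|$ and $\|v_j-v\|$ are at most $5^j\|u-v\|/2$. The second claim follows because $\|u-v\|\le2\max\{\|q-u\|,\|q-v\|\}$.
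\end{proof}

\begin{lemma}\label{lem:table}
For $\eta,\beta\in(0,1/2]$ there is a random table $\cT(\eta,\beta)$ of $O(n\eta^{-P}\log(1/\beta))$ words that, together with $q$, determines a winner for every pair of points.
\begin{enumerate}
\item[(i)] For each pair $u,v$, with probability $1-\beta$ the winner $z$ has $F(z)\le e^{2\eta}\min\{F(u),F(v)\}$.
\item[(ii)] For any $S\subseteq C$, after $O(\sqrt{n|S|}\,\eta^{-P}\log(1/\beta))$ probes and time, the winner of any pair in $S$ can be found in time $O(J+1)$, where $J$ is the top level of its route.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:edge} to every edge of level $j$ with
\[\xi_j=\eta\,2^{-j-2}(2\cdot5^{j+1})^{-p},\qquad\beta_j=\beta\,2^{-j-2}.\]
One such edge costs $O(\Gamma^j\eta^{-P}\log(1/\beta))$. Given $S$, we evaluate all edges that leave ancestors of points of $S$. There are at most $\min\{|S|,n/D^j\}$ ancestors at level $j$, and
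\begin{equation}\label{eq:sum}
\sum_{j\ge0}\min\{|S|,n/D^j\}\,\Gamma^j\le\sqrt{n|S|}\sum_{j\ge0}(\Gamma/\sqrt D)^j\le2\sqrt{n|S|}.
\end{equation}
This proves the cost in (ii). Taking $S=C$ bounds the size of the table.

For $u$ preceding $v$, add the edge estimates along the route, with the appropriate signs, to estimate $F(u)-F(v)$. Declare $u$ the winner if the result is at most $0$, and $v$ otherwise. With probability $1-\sum_j2\beta_j\ge1-\beta$, all edges on the route are estimated correctly. By Lemma~\ref{lem:route}, the total error is then at most $\sum_j2\xi_j(2\cdot5^{j+1})^pM\le\eta M$, where $M=\max\{F(u),F(v)\}$. So the farther point can win only if the nearer one has value at least $(1-\eta)M\ge e^{-2\eta}M$.
\end{proof}

\subsection{Correctness, Space and Query Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
\emph{Correctness.} The table $\cT_t$ is independent of $S_{t-1}$. Apply Lemma~\ref{lem:table}(i) to the one match that involves the best point of $S_{t-1}$. With probability $1-\delta/(4t^2)$ we get $\min_{S_t}F\le e^{\eps/(8t^2)}\min_{S_{t-1}}F$.

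With probability $1-\delta/2$, the table $\cT_*$ satisfies (i) for all pairs. Let $c^*$ be the best point of $S_T$, and suppose it is not returned. In the last iteration of Step 2 in which $c^*$ is present, the pivot $z$ equals $c^*$ or beats it. The output equals $z$ or beats it. So Step 2 loses a factor of at most $e^{\eps/4}$. Since $\sum_t t^{-2}<2$, the total loss is at most $e^{\eps/2}\le1+\eps$, and the total failure probability is at most $\delta$.

\emph{Space.} The choice of $T$ gives $2^{T/2}\log(1/\delta)=\Theta(\log(n/\delta))$. The tables $\cT_t$ take
\[O\Big(n\eps^{-P}\sum_{t\le T}t^{2P}\log(4t^2/\delta)\Big)=O\big(n\eps^{-P}2^{T/2}\log(1/\delta)\big)\]
words in total, and $\cT_*$ takes $O(n\eps^{-P}\log(n/\delta))$.

\emph{Probes.} As long as $|S_t|\ge2$, we have $|S_t|\le2|S|/2^t$. By Lemma~\ref{lem:table}(ii), the number of probes is
\[O\Big(\sqrt{n|S|}\,\eps^{-P}\Big[\sum_{t\ge1}2^{-t/2}t^{2P}\log(4t^2/\delta)+2^{-T/2}\log(n/\delta)\Big]\Big).\]
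The bracket is $O(\log(1/\delta))$.

\emph{Time.} It remains to count the time spent following routes. A match with $J>j$ has $u_j\ne v_j$. By our ordering, at most $\min\{|S_{t-1}|,|C_j|\}$ matches of round $t$ have this property. So round $t$ spends $O(\sqrt{n|S_{t-1}|})$ time on routes, by~\eqref{eq:sum}. In Step 2, a random one of $k$ candidates is beaten by $(k-1)/2$ others on average. The expected number of comparisons is therefore $O(|S_T|)$, and they take time $O(n2^{-T}\log n)=O(n\log(1/\delta))$.
\end{proof}

\begin{remark}\label{rem}
If we skip Step 1 and evaluate every edge of $\cT_*$, the structure becomes non-adaptive and makes $O(n\eps^{-P}\log(n/\delta))$ probes. Also, the tables contain only indices, input coordinates and the numbers $\|x\|^p$, and the latter are needed only to relative precision $\eps/\poly(n)$. For integer inputs bounded by $\Delta$, each stored word therefore needs $O(\log(nd\Delta/\eps))$ bits.
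\end{remark}

\section{Optimal Number of Probes for $1\le p<2$}\label{sec:small}

In this section $1\le p<2$, $N_0=\lceil\eps^{p-3}\rceil$, and $\chi$ is as in Theorem~\ref{thm:small}. We allow approximation $1+O(\eps)$ and failure probability $O(\delta)$, which is harmless after rescaling $\eps$ and $\delta$. The main work is to handle small sets.

\begin{proposition}\label{prop:group}
For a set $G$ of $N\le N_0$ points there is a data structure of $O(\chi N\eps^{-2}\log(N/\delta))$ words that makes $O(N\eps^{-p}\log(1/\delta)+\eps^{-2}\log(N/\delta))$ probes. It takes expected time $\poly(1/\eps,\log(1/\delta))$, and with probability $1-O(\delta)$ it returns $c\in G$ with $F(c)\le(1+O(\eps))\min_GF$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $n\le N_0$, take $G=C$. Otherwise split $C$ into at most $2n/N_0$ groups of size at most $N_0$, and apply Proposition~\ref{prop:group} to each. This costs $O(n\eps^{-p}\log(1/\delta))$ probes, because
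\[(n/N_0)\,\eps^{-2}\log(N_0/\delta)\le n\eps^{1-p}\log(N_0/\delta)\quad\text{and}\quad\log N_0=O(1/\eps).\]
Only the group that contains the nearest neighbor needs to succeed. Pass the set $S$ of group winners to an independent structure from Theorem~\ref{thm:subset}. Since $\sqrt{n|S|}\,\eps^{-2}=O(n\eps^{-(1+p)/2})$ and $p\ge1$, this also costs $O(n\eps^{-p}\log(1/\delta))$ probes. The space and time bounds follow by adding up.
\end{proof}

The structure for $G$ stores all pairwise distances, which takes $N^2=O(N\eps^{-2})$ words. A query first computes a shortlist of small diameter (Section~\ref{sec:short}). It then estimates the values of all shortlisted points with shared probes (Sections~\ref{sec:sums} and~\ref{sec:int}), and it eliminates them in rounds (Section~\ref{sec:elim}).

\subsection{A Shortlist of Small Diameter}\label{sec:short}

\begin{lemma}\label{lem:short}
With $O(N\eps^{-2}\log(N/\delta))$ words and $O(N\eps^{-p}\log(1/\delta))$ probes, one can find $o\in S\subseteq G$ such that, with probability $1-2\delta$,
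\[F(o)\le2\min_GF,\qquad\max_{c\in S}\|c-o\|\le192\|q-o\|,\qquad\min_SF\le(1+\eps)\min_GF.\]
\end{lemma}

The proof is in Appendix~\ref{app:missing}. From now on, let $\rho=\max_{c\in S}\|c-o\|$ and $R=\|q-o\|$. The algorithm knows $\rho$ and never uses $R$. If $\rho=0$, it returns $o$.

\subsection{Estimating Overlapping Sums}\label{sec:sums}

The next lemma is where probes are shared. Its first error term does not depend on the number of sets.

\begin{lemma}\label{lem:sums}
Let $\Omega$ be a finite set with known masses $a(\omega)>0$. Let $I_1,\dots,I_k\subseteq\Omega$ be known sets, each of mass at most $A$. Let $Y:\Omega\to[-B,B]$ be unknown, and put $Z=\sum_\omega a(\omega)Y(\omega)^2$. For every integer $m\ge1$, an algorithm that reads $2m$ values of $Y$ can output estimates $W_1,\dots,W_k$ such that, for each $i$,
\[\E\Big|W_i-\sum_{\omega\in I_i}a(\omega)Y(\omega)\Big|\le\sqrt{\frac{3AZ}m}+\frac{\sqrt3\,ABk}m.\]
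\end{lemma}

\begin{proof}
We may assume $\Omega=\bigcup_iI_i\ne\emptyset$. For $\lambda\in(0,\infty)^k$, let $\mu_\lambda(\omega)=\sum_{i:\,\omega\in I_i}\lambda_i$ and $|\lambda|=\sum_i\lambda_i$. Let $\pi_\lambda$ be the distribution proportional to $a\mu_\lambda$. Since $\sum_\omega a(\omega)\mu_\lambda(\omega)\le A|\lambda|$, we have
\begin{equation}\label{eq:pi}
\pi_\lambda(\omega)\ge\frac{a(\omega)\mu_\lambda(\omega)}{A|\lambda|}.
\end{equation}

\emph{Pilot sample.} Let $\pi=\pi_{(1,\dots,1)}$ and $h(\omega)=a(\omega)Y(\omega)^2/(m\pi(\omega))$. By~\eqref{eq:pi}, $0\le h\le\gamma$, where $\gamma=AB^2k/m$. Draw $\omega_1,\dots,\omega_m$ independently from $\pi$ and read $Y$ there. Let $\lambda$ maximize
\[\Phi(\lambda)=\sum_{j=1}^mh(\omega_j)\ln\mu_\lambda(\omega_j)+\gamma\sum_i\ln\lambda_i-|\lambda|.\]
The function $\Phi$ is strictly concave and tends to $-\infty$ at the boundary of the orthant and at infinity. So $\lambda$ exists, is unique, and satisfies
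\begin{equation}\label{eq:kkt}
\sum_{j:\,\omega_j\in I_i}\frac{h(\omega_j)}{\mu_\lambda(\omega_j)}+\frac\gamma{\lambda_i}=1\qquad(1\le i\le k).
\end{equation}
Multiplying by $\lambda_i$ and summing gives $|\lambda|=\sum_jh(\omega_j)+\gamma k$. Hence $\E|\lambda|=Z+\gamma k$.

\emph{Main sample.} Draw $m$ fresh elements from $\pi_\lambda$. Let $W_i$ be the average over them of $\mathbf 1[\omega\in I_i]\,a(\omega)Y(\omega)/\pi_\lambda(\omega)$. Given $\lambda$, this is unbiased. By~\eqref{eq:pi}, its variance is at most $A|\lambda|V_i/m$, where
\[V_i=\sum_{\omega\in I_i}\frac{a(\omega)Y(\omega)^2}{\mu_\lambda(\omega)}.\]
We show below that $\E V_i\le3$. By Cauchy--Schwarz, the expected error is then at most $\sqrt{3A(Z+\gamma k)/m}$, which proves the lemma.

\emph{Stability.} For the analysis, draw one more element $\omega_0$ from $\pi$. Let $\lambda'$ maximize $\Phi(\cdot)+h(\omega_0)\ln\mu_{(\cdot)}(\omega_0)$. The two stationarity conditions give
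\[\langle\nabla\Phi(\lambda)-\nabla\Phi(\lambda'),\lambda'-\lambda\rangle=h(\omega_0)\,\frac{\mu_{\lambda'}(\omega_0)-\mu_\lambda(\omega_0)}{\mu_{\lambda'}(\omega_0)}\le\gamma.\]
Every summand of $\Phi$ is concave, so each contributes a non-negative amount to the left side. The barrier $\gamma\sum_i\ln\lambda_i$ alone contributes $\gamma\sum_i(\lambda_i'/\lambda_i+\lambda_i/\lambda_i'-2)$. It follows that $\lambda'_i\le3\lambda_i$ for all $i$, and so $\mu_{\lambda'}\le3\mu_\lambda$. Therefore
\[\E V_i=m\,\E\frac{h(\omega_0)\mathbf 1[\omega_0\in I_i]}{\mu_\lambda(\omega_0)}\le3m\,\E\frac{h(\omega_0)\mathbf 1[\omega_0\in I_i]}{\mu_{\lambda'}(\omega_0)}=\frac{3m}{m+1}\,\E\sum_{j=0}^m\frac{h(\omega_j)\mathbf 1[\omega_j\in I_i]}{\mu_{\lambda'}(\omega_j)}.\]
The last step holds because $\lambda'$ is a symmetric function of $\omega_0,\dots,\omega_m$. The final sum is at most $1$ by the analogue of~\eqref{eq:kkt} for $\lambda'$.
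\end{proof}

It is enough to find each $\lambda_i$ within a factor $2$, since this changes the variance bound by a factor of at most $4$. By~\eqref{eq:kkt}, $\lambda/\gamma\in[1,m+k]^k$. On this box the rescaled objective is $(m+k)^{-2}$-strongly concave and has polynomially bounded gradient. So projected gradient ascent finds such a point in time $\poly(m,k)$.

\subsection{From Distances to Overlapping Sums}\label{sec:int}

We work on the space of \emph{thresholds} $\omega=(b,\theta)\in[d]\times\R$, with counting measure times Lebesgue measure. For $c\in S$, let
\[I_c=\{(b,\theta):\ \theta\text{ lies strictly between }o^{(b)}\text{ and }c^{(b)}\}.\]
Let $\varphi(t)=p\sgn(t)|t|^{p-1}$, the derivative of $|t|^p$. Then $F(c)-F(o)$ is the integral of $\sgn(\theta-o^{(b)})\varphi(\theta-q^{(b)})$ over $I_c$.

We would like to compare the integrand with its value at $q=o$. But $o$ depends on the query, and we cannot afford to store it at every sampled threshold. Instead we use a stand-in built from a nearby point $w$. Let $L=1$ if $p=1$, and $L=4\lceil\log N\rceil+4$ otherwise. Let $\Lambda=2L^{p/(2-p)}$. For $\omega=(b,\theta)$ and a parameter $\xi\in(0,1)$, define
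\[r(\omega)=\begin{cases}o^{(b)}&\text{if }|\theta-w^{(b)}|\le\Lambda|o^{(b)}-w^{(b)}|,\\ w^{(b)}&\text{otherwise,}\end{cases}\qquad\nu(\omega)=\xi^{-2}(L/\rho)^p\,|\varphi(\theta-w^{(b)})|.\]

\begin{lemma}\label{lem:access}
For each $\xi$ there is a random table for $G$, of expected size $O(\chi N\xi^{-2})$, with the following property for all $o\in S\subseteq G$ with $\rho>0$. There is a point $w$, independent of $\xi$ and of the table's randomness, with $\|c-w\|\le L\rho$ for all $c\in S$. For a Poisson process $\Pi$ of intensity $\nu$, the table reveals the sets $\Pi\cap I_c$ for all $c\in S$. It also reveals $\nu(\omega)$ and $\varphi(\theta-r(\omega))$ for each of their elements. No probes are needed.
\end{lemma}

Now define, outside a null set,
\[\alpha(\omega)=|\varphi(\theta-r(\omega))|,\qquad Y(\omega)=\frac{\varphi(\theta-q^{(b)})}{\varphi(\theta-r(\omega))}-1.\]
Let $\bar Y$ be $Y$ clipped to $[-B,B]$, where $B=3\eps^{1-p}$. One probe gives $\bar Y$ at a revealed threshold. Put $\bar F(c)=\int_{I_c}\alpha(1+\bar Y)$. This number does not depend on $\xi$ or on the table's randomness.

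\begin{lemma}\label{lem:integrals}
Suppose $\rho\le192R$. Then for all $c\in S$:
\begin{enumerate}
\item[(a)] $\int_{I_c}\alpha\le2\rho^p$;
\item[(b)] $\int_{[d]\times\R}\alpha Y^2=O(R^p)$;
\item[(c)] $|\bar F(c)-(F(c)-F(o))|=O(\eps R^p)$;
\item[(d)] $\int_{I_c}\alpha^2(1+\bar Y)^2/\nu=O(\xi^2R^{2p})$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:missing}. Combined with Lemma~\ref{lem:sums}, they give the estimator we need.

\begin{lemma}\label{lem:est}
Let $S'\subseteq S$. With one table from Lemma~\ref{lem:access} and $O(\xi^{-2}+|S'|\eps^{1-p}/\xi)$ probes, one can compute an estimate for every $c\in S'$. If $\rho\le192R$, each estimate is within $O(\xi R^p)$ of $\bar F(c)$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
Give each $\omega\in\Pi$ the mass $a(\omega)=\alpha(\omega)/\nu(\omega)$. Let $A=20\rho^p$. If $\Pi\cap I_c$ has mass more than $A$, give $c$ an arbitrary estimate. By (a) and Markov's inequality, this happens to a given $c$ with probability at most $1/10$.

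Apply Lemma~\ref{lem:sums} to the remaining sets $\Pi\cap I_c$ and the function $\bar Y$, with $m=\lceil\xi^{-2}+B|S'|/\xi\rceil$. Output the mass of $\Pi\cap I_c$ plus $W_c$. This estimates $\sum_{\omega\in\Pi\cap I_c}a(\omega)(1+\bar Y(\omega))$.

By (b), $\E Z=O(R^p)$. So the expected error of $W_c$, counted only when $c$ remains, is $O(\xi R^p)$. By (d), the sum being estimated has mean $\bar F(c)$ and variance $O(\xi^2R^{2p})$. By Markov's and Chebyshev's inequalities, each of these two errors is $O(\xi R^p)$ except with probability $1/20$.
\end{proof}

\subsection{Correctness, Space and Query Complexity}\label{sec:elim}

\noindent\textbf{Algorithm 2.}

\noindent\emph{Preprocessing.} Store the distances in $G$ and the data for Lemma~\ref{lem:short}. Store an independent table from Lemma~\ref{lem:access} for every call to Lemma~\ref{lem:est} below. Let $T=\lceil\log(\log(N/\delta)/\log(1/\delta))\rceil$.

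\noindent\emph{Query.}
\begin{enumerate}
\item Compute $o$ and $S_0=S$ by Lemma~\ref{lem:short}.
\item For $t=1,\dots,T$, run Lemma~\ref{lem:est} on $S_{t-1}$ with $\xi=\eps/t^2$, repeat it $O(t+\log(1/\delta))$ times, and take medians. Let $S_t$ be the $\lceil|S_{t-1}|/2\rceil$ points with the smallest medians.
\item Run Lemma~\ref{lem:est} on $S_T$ with $\xi=\eps$, repeat it $O(\log(N/\delta))$ times, and return the point with the smallest median.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
\emph{Correctness.} Condition on the conclusion of Lemma~\ref{lem:short}. In round $t$, each median is within $O(\eps R^p/t^2)$ of $\bar F$ except with probability $\delta2^{-t}$. By Markov's inequality, with probability $1-3\delta2^{-t}$ fewer than half of the medians are inaccurate, and the minimizer of $\bar F$ on $S_{t-1}$ has an accurate one. In that case either the minimizer survives, or some survivor has an accurate median that is no larger than the minimizer's. So the minimum of $\bar F$ grows by $O(\eps R^p/t^2)$.

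In Step 3, all medians are within $O(\eps R^p)$ of $\bar F$ with probability $1-\delta$. Summing the losses and using Lemma~\ref{lem:integrals}(c), the output has value at most $\min_SF+O(\eps R^p)$. By Lemma~\ref{lem:short}, this is $(1+O(\eps))\min_GF$.

\emph{Probes.} We have $|S_t|\le N2^{-t}+1$ and $2^T\log(1/\delta)=\Theta(\log(N/\delta))$. Up to a constant factor, Steps 2 and 3 make
\[\sum_{t\le T}\big(t+\log(1/\delta)\big)\big(t^4\eps^{-2}+t^22^{-t}N\eps^{-p}\big)+\log(N/\delta)\big(\eps^{-2}+2^{-T}N\eps^{-p}\big)\]
probes. Since $T^6=O(2^T)$, this is $O(N\eps^{-p}\log(1/\delta)+\eps^{-2}\log(N/\delta))$.

\emph{Space and time.} The tables have expected total size
\[O\big(\chi N\eps^{-2}(T^6\log(1/\delta)+\log(N/\delta))\big)=O(\chi N\eps^{-2}\log(N/\delta)).\]
We redraw them until their size is at most twice its expectation. This conditions on an event of probability at least $1/2$, so it at most doubles the failure probability. Every step takes time polynomial in the size of the structure.
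\end{proof}

\appendix
\section{Missing Proofs from Section~\ref{sec:small}}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Find $o$ with $F(o)\le2\min_GF$ by applying Theorem~\ref{thm:subset} to $G$ with constant accuracy. Let $\eta=\eps/4$. For $c\ne o$, put $x=c-o$ and $y=q-o$. Draw $b$ with probability $|x^{(b)}|^p/\|x\|^p$, and let
\[X_c=\min\{|y^{(b)}/x^{(b)}|^p,\ \eta^{1-p}\}.\]
Let $S$ consist of $o$ and all $c$ for which the mean of $O(\eta^{1-p}\log(N/\delta))$ copies of $X_c$ is at least $1/96$. By Chernoff bounds, with probability $1-\delta$, every $c$ with $\E X_c\ge1/48$ is included and every $c$ with $\E X_c\le1/192$ is excluded.

We store these samples for all ordered pairs $(o,c)$. This fits in the stated space because $N\eps^{1-p}=O(\eps^{-2})$. The probe bound holds because $\log N=O(1/\eps)$.

Since $\E X_c\le\|y\|^p/\|x\|^p$, points with $\|x\|>192\|y\|$ are excluded. For the last assertion we use the following inequality for real numbers $s,t$:
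\begin{equation}\label{eq:scalar}
|t|^p-|t-s|^p\le-\tfrac14|s|^p+12M+2\eta|t|^p,\qquad M=\min\{|t|^p,\eta^{1-p}|s|^p\}.
\end{equation}
If $|t|\le|s|/4$, the left side is at most $(\frac14-\frac9{16})|s|^p$, and~\eqref{eq:scalar} holds. Otherwise $4M\ge|s|^p/4$, and by convexity the left side is at most $2|s||t|^{p-1}$. This is at most $2\eta|t|^p$ if $|s|\le\eta|t|$, and at most $8M$ if not. So~\eqref{eq:scalar} holds in all cases.

Let $c$ be the best point of $G$. If $F(o)\le(1+\eps)F(c)$, we are done because $o\in S$. Otherwise $F(o)-F(c)\ge2\eta F(o)$. Summing~\eqref{eq:scalar} with $s=x^{(b)}$ and $t=y^{(b)}$ then gives $12\,\E X_c\ge1/4$, so $c\in S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:access}]
\emph{The case $p=1$.} We take $w=o$, so that $r(\omega)=o^{(b)}$ and $\nu=\xi^{-2}/\rho$. Build the hierarchy of Section~\ref{sec:hier} on $G$. Take a Poisson process of unit intensity on triples $(b,\theta,t)\in[d]\times\R\times[0,\infty)$. Say that an edge $(u,v)$ \emph{crosses} a triple if $\theta$ lies between $u^{(b)}$ and $v^{(b)}$. An edge of level $j$ stores the triples that it crosses and that have $t\le2\cdot5^j\xi^{-2}/\|u-v\|$, together with $u^{(b)}$ and $v^{(b)}$. It stores $2\cdot5^j\xi^{-2}$ triples in expectation. Since $D\ge10$, the expected total is $O(N\xi^{-2})$.

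Let $\Pi$ consist of the pairs $(b,\theta)$ from the triples with $t\le\xi^{-2}/\rho$. By Lemma~\ref{lem:route}, every edge on the route from $o$ to $c\in S$ stores all elements of $\Pi$ that it crosses. An element lies in $I_c$ exactly when the route crosses it an odd number of times. The first crossing reveals $\sgn(\theta-o^{(b)})=\varphi(\theta-r(\omega))$.

\emph{The case $1<p<2$: choosing $w$.} We use the least-element lists of Cohen~\cite{Coh}. Order $G$ at random. Let $\Hub(v)$ be the set of $w\in G$ such that no earlier point is at least as close to $v$ as $w$ is. Sort $G$ by distance from $v$. The $j$-th point can lie in $\Hub(v)$ only if it is earlier than the $j-1$ closer points. These events are independent and have probabilities $1/j$. Hence $\E\,2^{|\Hub(v)|}\le\prod_{j\le N}(1+1/j)=N+1$. Let $k=L/2=2\lceil\log N\rceil+2$. By Markov's inequality and a union bound, with probability at least $3/4$ all lists have size at most $k$. We fix such an order once and use it for all tables.

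Let $w_j$ be the earliest point within distance $2j\rho$ of $o$. Every $w_j$ lies in $\Hub(o)$, and $w_{j+1}$ equals $w_j$ or is earlier. So $w_j=w_{j+1}$ for some $j<k$. Let $w=w_j$ for the first such $j$; it can be found from the stored distances. For $c\in S$ we have $\|c-w\|\le(2j+1)\rho\le L\rho$. Any point at least as close to $c$ as $w$ is lies within $(2j+2)\rho$ of $o$, so it is not earlier than $w$. Thus $w\in\Hub(c)$ for every $c\in S$.

\emph{The case $1<p<2$: the table.} For each $w\in G$, take a Poisson process on triples $(b,\theta,t)$ with intensity $|\varphi(\theta-w^{(b)})|$. For each $w\in\Hub(c)\setminus\{c\}$, the point $c$ stores the triples of this process with
\[|\theta-w^{(b)}|\le\Lambda|c^{(b)}-w^{(b)}|\quad\text{and}\quad t\le L^{2p}\xi^{-2}/\|c-w\|^p,\]
together with $c^{(b)}$ and $w^{(b)}$. Their expected number is $2\Lambda^pL^{2p}\xi^{-2}$. The expected total is $O(Nk\Lambda^pL^{2p}\xi^{-2})=O(\chi N\xi^{-2})$.

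For the point $w$ chosen above, let $\Pi$ come from the triples with $t\le\xi^{-2}(L/\rho)^p$. These triples satisfy the condition on $t$ for every $c\in S\setminus\{w\}$. An element of $\Pi\cap I_c$ has $|\theta-w^{(b)}|\le\max\{|c^{(b)}-w^{(b)}|,|o^{(b)}-w^{(b)}|\}$, so it is stored by $c$ or by $o$. Now take any stored element of $\Pi$ and any $c'\in S$. If $c'$ stores it, we know $c'^{(b)}$. If not, then $|c'^{(b)}-w^{(b)}|<|\theta-w^{(b)}|/\Lambda$, so $c'^{(b)}$ lies on the same side of $\theta$ as $w^{(b)}$. This decides membership in every set $I_{c'}$. Taking $c'=o$ determines $r(\omega)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integrals}]
Translate so that $w=0$. While treating one coordinate $b$, we write $o,c,q,r$ for the corresponding real numbers. There are two regions: $|\theta|\le\Lambda|o|$, where $r=o$, and $|\theta|>\Lambda|o|\ge2|o|$, where $r=0$. In both, $\theta-r$ has the same sign as $\theta-o$, and $|\theta-r|\le2|\theta-o|$.

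(a) We have $\alpha\le2p|\theta-o|^{p-1}$. The integral of this between $o$ and $c$ is $2|c-o|^p$. Now sum over $b$.

(b) Let $v=(q-r)/(\theta-r)$, so that $Y=\sgn(1-v)|1-v|^{p-1}-1$. If $|v|<1$ then $|Y|\le|v|$. If $|v|\ge1$ then $|Y|\le(1+|v|)^{p-1}+1$. In both cases,
\begin{equation}\label{eq:Y}
|Y|\le3\min\{|v|,|v|^{p-1}\}.
\end{equation}
With $y=|q-r|$, each region therefore contributes at most
\[18p\Big(\int_0^yy^{2p-2}s^{1-p}\,ds+\int_y^\infty y^2s^{p-3}\,ds\Big)=\frac{36p}{2-p}\,y^p\]
to $\int\alpha Y^2$. This is $O(|q-o|^p)$ in the first region. It is also $O(|q-o|^p)$ in the second region if $|q|\ge2|o|$, since then $|q|\le2|q-o|$. If $|q|<2|o|$, then $|Y|\le6|o|/|\theta|$ in the second region, and its contribution is at most
\[72p\,|o|^2\int_{\Lambda|o|}^\infty s^{p-3}\,ds=O(\Lambda^{p-2}|o|^p).\]
Summing over $b$ gives $O(R^p+\Lambda^{p-2}(L\rho)^p)$. This is $O(R^p)$ by the choice of $\Lambda$.

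(c) Since $\alpha(1+Y)=\sgn(\theta-o)\varphi(\theta-q)$, the difference $F(c)-F(o)$ equals $\int_{I_c}\alpha(1+Y)$. So it suffices to bound the integral of $\alpha|Y|$ over the set where $|Y|>B$. By~\eqref{eq:Y}, on this set $|\theta-r|<\eps|q-r|$ and $\alpha|Y|\le3p|q-r|^{p-1}$. So each region contributes at most $6p\eps|q-r|^p$. The second region contributes only if $2|o|<|\theta|<\eps|q|$ for some $\theta$, and then $|q|\le2|q-o|$. The sum over $b$ is $O(\eps R^p)$.

(d) Let $\sigma_b=|c|+|o|+|q|$. On $I_c$ we have $|\theta|\le\sigma_b$. Since $1+\bar Y$ lies between $1$ and $1+Y$,
\[\alpha|1+\bar Y|\le\max\{|\varphi(\theta-r)|,|\varphi(\theta-q)|\}\le p(2\sigma_b)^{p-1}.\]
Moreover $\int_{-\sigma_b}^{\sigma_b}|\theta|^{1-p}\,d\theta=2\sigma_b^{2-p}/(2-p)$. So the integral in (d) is $O(\xi^2(\rho/L)^p\sum_b\sigma_b^p)$. The vector $(\sigma_b)_b$ has norm at most $3L\rho+R=O(LR)$, which proves (d).
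\end{proof}

\section{Lower Bounds}\label{app:lb}

We prove Theorem~\ref{thm:lb}. For $p\eps\le1$ we have $(1+\eps)^p<1+2p\eps$. So a point $c$ with $F(c)>0$ is a wrong answer whenever $F(c)\ge(1+2p\eps)\min_CF$. All instances below have dimension $\poly(n,1/\eps,1/\delta)$. They can be padded with zero coordinates and with far-away points. We use the parameters
\[s=\lfloor(8p\eps)^{-p}\rfloor\ge4,\qquad a=s^{1/p},\]
which satisfy $1/(4a)\ge2p\eps$ and $(a-1)^p\le s-s/a$. We write $\mathsf H$ for the binary entropy function.

\subsection{Lower Bounds on the Number of Probes}

Let $Q$ be the worst-case number of probes. We may assume that no coordinate is probed twice.

\paragraph{The term $n\eps^{-p}\log(1/\delta)$.}
Let $m=\lceil\ln(1/\delta)\rceil$. Take $n$ disjoint blocks of $ms$ coordinates, and let $c_i$ be the indicator vector of block $i$. Choose a block $i$ and $m$ of its coordinates uniformly at random. Let $q$ equal $a$ on these coordinates and $0$ elsewhere. Then $F(c_j)=2ms$ for $j\ne i$, while $F(c_i)\le ms(2-1/a)$. So $c_i$ is the only correct answer.

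Fix the random choices of the data structure so that it errs with probability at most $\delta$ on this distribution. If $Q>nms/8$, we are done. Otherwise consider the run in which every probe returns $0$. At least $3n/4-1\ge n/4$ blocks receive at most $4Q/n\le ms/2$ probes in this run and are not its output. If $i$ is such a block, the run misses all nonzero coordinates of $q$ with probability at least $(1-2/s)^{4Q/n}\ge e^{-16Q/(ns)}$, and then it errs. Thus $\delta\ge\frac14e^{-16Q/(ns)}$, which gives $Q=\Omega(ns\log(1/\delta))$.

\paragraph{The term $\eps^{-2}\log(n/\delta)$.}
This is the biased-coin argument from active learning~\cite{Kaa,BDL}. Let $\zeta=8p\eps\le1/4$ and $1\le k\le\log n$. Take $k$ blocks of $m=\lceil2\zeta^{-2}\ln(2k/\delta)\rceil$ coordinates. For $\sigma\in\{0,1\}^k$, let $c_\sigma$ equal $\sigma_j$ on block $j$. Draw $\sigma$ uniformly. Let $q\in\{0,1\}^{km}$ agree with $c_\sigma$ on each coordinate independently with probability $1/2+\zeta$.

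By Hoeffding's inequality, with probability $1-\delta/2$ the agreement is at least $(1+\zeta)/2$ in every block. Then $F(c_\sigma)\le km/2$, and changing one bit of $\sigma$ increases $F$ by at least $\zeta m$. So a correct answer differs from $\sigma$ in fewer than $k/8$ bits.

Take $k=\lfloor\log n\rfloor$. The expected fraction of wrong bits in the output is at most $1/8+3\delta/2\le5/16$. By Fano's inequality and concavity, the output carries at least $k(1-\mathsf H(5/16))$ bits of information about $\sigma$. Each probe carries at most $1-\mathsf H(1/2+\zeta)=O(\zeta^2)$ bits. Hence $Q=\Omega(\eps^{-2}\log n)$.

Now take $k=1$. The algorithm identifies $\sigma$ with error at most $3\delta/2$ for either value of $\sigma$. The two distributions of its transcript have divergence $O(\zeta^2Q)$. By the Bretagnolle--Huber inequality, this divergence is at least $\ln(1/(6\delta))$. Hence $Q=\Omega(\eps^{-2}\log(1/\delta))$, which completes the proof of (i).

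\paragraph{Non-adaptive probes.}
Place $\lfloor n/2\rfloor$ copies of the instance with $k=1$ on disjoint blocks, each copy being zero on the other blocks. Separate the copies by widely spaced values in one extra coordinate. A query for a copy has that copy's value in the extra coordinate and is zero on the other blocks. The probed set does not depend on the query, so some block receives at most $3Q/n$ probes in expectation. For that copy the divergence is $O(\zeta^2Q/n)$. Hence $Q=\Omega(n\eps^{-2}\log(1/\delta))$. Together with (i), this proves (ii).

\subsection{Lower Bound on the Space}

We allow the preprocessing and the query algorithm to share random bits for free. On the instances below the correct answer is unique. A majority vote over a constant number of copies therefore lets us assume $\delta\le2^{-8}$.

Let $n'=n-1$ and $V=n'\lfloor1/(4\delta)\rfloor\ge64$. Consider $k$ rows of $V$ \emph{keys} each. An \emph{assignment} gives every $i\in[n']$ one key in each row, and no key is given twice. For $k=\Omega(\eps^{-p})$, and again for $k=\Omega(\eps^{-2})$, we construct a fixed query $q_j$ for every key $j$ and points $c_0,c_1,\dots,c_{n'}$ for every assignment. They have the following property: the only correct answer to $q_j$ is $c_i$ if $i$ owns $j$, and $c_0$ if nobody owns $j$.

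\paragraph{Construction with $k=s$.}
Use one coordinate per key and one extra coordinate. Let $c_i$ be the indicator vector of the keys of $i$, and let $q_j=ae_j$, where $e_j$ is the unit vector of key $j$. Let $c_0$ be supported on the extra coordinate, with $\|c_0\|^p=s-s/(2a)$. For the query $q_j$, the value of $F$ is at most $2s-s/a$ at the owner of $j$. It is $2s-s/(2a)$ at $c_0$, and $2s$ at all other points. The ratios between these values are at least $1+1/(4a)\ge1+2p\eps$.

\paragraph{Construction with $k=\Theta(\eps^{-2})$.}
This uses the majority encoding of~\cite{JKS}. Let $k$ be the largest odd integer not exceeding $(22p\eps)^{-2}$. The majority of $k$ uniform signs has correlation
\[\kappa=\binom{k-1}{(k-1)/2}2^{1-k}\ge\frac1{2\sqrt k}\]
with each of them. Choose a random vector $y_j\in\{\pm1\}^m$ for every key $j$. Let $x_i$ be the coordinatewise majority of the vectors of the keys of $i$. Then $\langle y_j,x_i\rangle/m$ has mean $\kappa$ if $i$ owns $j$, and mean $0$ otherwise. There are $V^k$ possible key sets and $kV$ keys. By Hoeffding's inequality and a union bound, for some $m=O(k^2\log(kV))$ we can fix the vectors so that all these correlations are within $\kappa/8$ of their means.

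Append one coordinate, and set
\[q_j=(y_j,0),\qquad c_i=(x_i,m^{1/p}),\qquad c_0=\big(0,\dots,0,(2^{p-1}m(1-\kappa/2))^{1/p}\big).\]
Then
\[F(c_i)=m+2^{p-1}m\big(1-\langle y_j,x_i\rangle/m\big),\qquad F(c_0)=m+2^{p-1}m(1-\kappa/2)\le2^pm.\]
The owner of $j$ lies below $F(c_0)$, and every other $c_i$ lies above it, by at least $\frac38\kappa2^{p-1}m$. The ratios are at least $1+3\kappa/16\ge1+2p\eps$.

\paragraph{Decoding.}
Choose the assignment uniformly at random. Its entropy is $k\log(V!/(V-n')!)\ge kn'\log(V/e)$. Run all $kV$ queries on the stored data. For each row and each $i\in[n']$, guess that $i$ owns the unique key of that row whose answer is $c_i$. If there is no such unique key, guess arbitrarily.

A wrong answer spoils at most two guesses. So the $kn'$ guesses have average error probability at most $2\delta V/n'\le1/2$. By Fano's inequality, the entropy of the assignment given the stored data and the shared random bits is at most $kn'(1+\frac12\log V)$. The number of stored bits is therefore at least
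\[kn'\big(\tfrac12\log V-1-\log e\big)=\Omega(kn\log V)=\Omega(kn\log(n/\delta)),\]
where we used $V\ge64$. Taking the larger of the two values of $k$ proves (iii). \qed

\end{document}
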